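\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ex}{Example}[section]
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\e}{\mathbf e}
\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\fa}{\mathfrak a}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\bW}{\mathbf W}
\newcommand{\Rep}{\mathbf{Rep}}
\newcommand{\Rell}{R^{ell}}
\newcommand{\Ugl}{U_q(\widehat{\mathfrak{gl}}_n)}
\newcommand{\Usl}{U_q(\widehat{\mathfrak{sl}}_n)}

\begin{document}

\title{On the quantum Kazhdan--Lusztig equivalence}
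\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

Kazhdan and Lusztig \cite{KL} showed that the monodromy of the Knizhnik--Zamolodchikov equations identifies two tensor categories. The connection matrices of the quantized equations are elliptic \cite{FR}, so a $q$-analogue of their theorem should relate a quantum affine algebra to Felder's elliptic quantum group \cite{Fe,FV96,TV}. Using the dynamical twists of \cite{ABRR,EV99,JKOS}, Etingof and Moura \cite{EM} constructed an exact, fully faithful tensor functor from finite dimensional $\Usl$-modules, with extended scalars, to Felder's category. Their theorem leaves two questions open. The level is a variable in it, and the proof lets the elliptic curve degenerate, so it does not apply to a given curve. Moreover, it does not describe the image of the functor, a problem emphasized by Zhang \cite{Zh}.

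The closest later result is due to Gautam and Toledano Laredo \cite{GTL}. They work on a fixed curve, with a step $\ga$ of infinite order, and use Drinfeld currents, which allows them to treat all Lie types. They observe that the trigonometric category covers the elliptic one, so that the spectral parameters must be confined to a fundamental domain. They then construct an essentially surjective functor onto the representations whose Cartan currents do not depend on the dynamical variable $\la$. It is bijective on simple objects, and gives an isomorphism of categories if one normalizes the objects and keeps only constant morphisms. These results do not involve tensor products. For highest weight theory in the elliptic case see also \cite{Ca,FV96,KM,Zh}.

The goal of this paper is to answer both questions in Felder's own category, with all of its objects and morphisms. Let $\Lambda=\Z+\tau\Z$, $\ga\notin\Lambda$, $p=e^{2\pi i\tau}$ and $q=e^{\pi i\ga}$. Felder's category does not depend on the basis of $\Lambda$. We choose the basis so that $q^{2\Z}\cap p^{\Z}=\{1\}$, and so that $|q|\ne1$ if $\ga$ has infinite order in $\C/\Lambda$ (Proposition \ref{modular}). Let $S\subset\C^*$ be a set of representatives for $\C^*/p^\Z$ with $q^2S=S$. Let $\cO_S$ be the category of $\Ugl$-modules in category $\cO$ whose $L$-operator is rational with singularities in $S$. Let $\cT_S$ be the category of such modules with coefficients in difference modules in $\la$. Our main result is the following.

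\medskip
\noindent{\bf Theorem.} Let $\ga\notin\Lambda$ be arbitrary.
\begin{enumerate}
\item The exchange construction is an exact, fully faithful functor $\cF$ from $\cT_S$ to the category $\cO$ of $E_{\tau,\ga/2}(\mathfrak{gl}_n)$. A representation is isomorphic to a sum $\bigoplus_{m\in\Z^n}\chi_m\odot\cF(W_m)$ if and only if it is quasi-periodic in the spectral parameter and its singularities in that parameter do not depend on $\la$. Here the $\chi_m$ are explicit one-dimensional representations, and the $W_m$ are unique up to isomorphism.
\item If $\ga$ has infinite order, the restriction of $\cF$ to finite dimensional objects is a tensor equivalence onto its image.
\item Restrict $\la$ to a generic coset of $\ga\Z^n$. Then $\cF$ is fully faithful on $\cO_S$ itself, and \emph{every} representation is obtained from a sum as in (1) by multiplying its $L$-operator by a central function.
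\end{enumerate}

In particular, $\cF$ preserves simplicity, and its image is closed under subquotients and under quasi-periodic extensions with fixed singularities. Parts (1) and (3) include torsion points $\ga$, where $q$ is a root of unity. Part (3) applies to any object of Felder's category at a very general value of $\la$. In Section 6 we show that the set $S$, the difference modules and the condition on singularities are all unavoidable. We do not construct a tensor structure for torsion $\ga$ or on infinite dimensional modules.

The elliptic $L$-operator is the connection matrix of a difference equation, and we recover the equation by Birkhoff factorization \cite{Bi}. In \cite{GTL} this is done for the commuting Cartan currents. We factorize the whole $L$-operator, so we must prove that the factorization exists and that it preserves the RLL relation. Both facts come down to the triviality of certain vector bundles, on $\PP^1$ and on a toric surface, which we deduce from highest weight theory.

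\section{Elliptic and Trigonometric Representations}

Let $n\ge2$, and let $V=\C^n$ have basis $e_1,\dots,e_n$ of weights $\eps_1,\dots,\eps_n$. These form an orthonormal basis of $\fa^*=\C^n$. Let $Q$ be the root lattice and $Q_+$ the cone spanned by the $\eps_i-\eps_{i+1}$. All our spaces $W$ are $\fa^*$-graded, with finite dimensional components $W[\mu]$ and with weights in finitely many sets $\mu-Q_+$. Analytic statements about operators are meant on each weight space. We write $h^{(k)}$ for the weight of the $k$-th tensor factor, $h$ for the weight in $W$, and $\Omega=(h^{(1)},h^{(2)})$.

Put $\e(x)=e^{2\pi ix}$, $q^x=\e(\ga x/2)$ and $z=\e(u)$. We assume that
\begin{equation}\label{ass}
\ga\notin\Lambda,\qquad q^{2\Z}\cap p^\Z=\{1\},
\end{equation}
and fix a set $S$ as in the introduction. It exists by \eqref{ass}.

We use two R-matrices. Both fix $e_a\otimes e_a$, and for $a\neq b$ send $e_a\otimes e_b$ to $\alpha_{ab}\,e_a\otimes e_b+\beta_{ab}\,e_b\otimes e_a$. Felder's matrix $\Rell(u,\la)$ has
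$$\alpha_{ab}=\frac{\theta(\la_{ab}+\ga)\,\theta(u)}{\theta(\la_{ab})\,\theta(u-\ga)},\qquad
\beta_{ab}=\frac{\theta(\ga)\,\theta(u-\la_{ab})}{\theta(\la_{ab})\,\theta(u-\ga)},$$
where $\theta$ is the odd theta function and $\la_{ab}=\la_a-\la_b$. The trigonometric matrix $R(z)$ does not depend on $\la$, and has
$$\alpha_{ab}=\frac{q(1-z)}{q^2-z},\qquad
\beta_{ab}=\frac{(q^2-1)z}{q^2-z}\ \ (a<b),\qquad \beta_{ab}=\frac{q^2-1}{q^2-z}\ \ (a>b).$$
Both are unitary and equal the flip $P$ at $u=0$.

Let $\mathsf R$ be either of them. An object of $\Rep(\mathsf R)$ is a space $W$ with a weight-preserving, generically invertible meromorphic operator $L(u,\la)$ on $V\otimes W$ such that
\begin{multline}\label{RLL}
\mathsf R^{12}(u-v,\la-\ga h^{(3)})L^{13}(u,\la)L^{23}(v,\la-\ga h^{(1)})\\
=L^{23}(v,\la)L^{13}(u,\la-\ga h^{(2)})\mathsf R^{12}(u-v,\la).
\end{multline}
A morphism is a weight-preserving meromorphic $f(\la)$ with $f(\la)L_W(u,\la)=L_U(u,\la)f(\la-\ga h^{(1)})$. The tensor product $W\odot U$ has $L$-operator $L_W^{12}(u,\la-\ga h^{(3)})L^{13}_U(u,\la)$. A \emph{singular point} is a pole in $u$ of $L$ or $L^{-1}$.

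We call this the \emph{meromorphic case}, and write $M$ for the field of meromorphic functions of $\la$. We also need a \emph{discrete case}, in the spirit of \cite{FeRe}. Call $\la$ generic if $(\la,\beta)\notin\mathbb Q+\mathbb Q\tau+\mathbb Q\ga$ for all nonzero $\beta\in Q$. In the discrete case $\la$ runs over one generic orbit $\la_0+\ga\Z^n$, the ring $M$ consists of all functions on this orbit, and $L(u,\la)$ is meromorphic and generically invertible in $u$ for each $\la$. We then admit only those $W$ for which $\la_0-\ga\mu$ is generic for every weight $\mu$. A meromorphic object restricts to a discrete one on the orbit of a \emph{very general} $\la$, that is, of any $\la$ outside a suitable countable union of proper analytic subsets. Identities may be checked on such orbits.

Write $L=\sum E_{ab}\otimes L_{ab}$. Let $\bW$ be the space of $W$-valued functions of $\la$, meromorphic or finitely supported according to the case. The entries of $L$ act on it by
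$$(L_{ab}(u)w)(\la)=L_{ab}(u,\la)\,w(\la-\ga\eps_b).$$

Let $Z(\la)=\mathrm{diag}(\e(\la_a))$. We denote by $\cE\subset\Rep(\Rell)$ the full subcategory of objects which are \emph{quasi-periodic},
\begin{equation}\label{QP}
L(u+1,\la)=L(u,\la),\qquad L(u+\tau,\la)=Z(\la-\ga h)^{-1}L(u,\la)Z(\la),
\end{equation}
and, in the meromorphic case, have \emph{fixed singularities}. The latter means that on each weight space the singular points, for very general $\la$, lie in one finite subset of $\C/\Lambda$. The matrix $\Rell$ itself satisfies \eqref{QP} with an extra factor $q^{-2}$ in the second equation.

\begin{ex}
For $m\in\Z^n$, let $\chi_m$ be the one-dimensional space of weight $\tau m/\ga$ with
$$L=\sum_a\e\big(m_a(u-\la_1-\dots-\la_n)\big)E_{aa}.$$
Replacing $\la$ by $\la-\tau m$ multiplies $\alpha_{ab}$ by $\e(\ga(m_a-m_b))$ and $\beta_{ab}$ by $\e(-u(m_a-m_b))$. Hence \eqref{RLL} holds, and $\chi_m\odot-$ is an autoequivalence of $\cE$.
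\end{ex}

We denote by $\cT_S\subset\Rep(R)$ the full subcategory defined by two conditions. First, on each weight space $L$ is rational in $z$, and its singular points on $\PP^1$ lie in a finite subset of $S$, independent of $\la$ in the meromorphic case. Second, $L|_{z=0}$ is upper triangular, $L|_{z=\infty}$ is lower triangular, and $L_{ii}|_{z=0}=q^{2h_i}L_{ii}|_{z=\infty}$.

The objects independent of $\la$ with $L_{ii}|_{z=0}=q^{h_i}$, together with constant morphisms, form the category $\cO_S$. They are modules over $\Ugl$ in the R-matrix realization \cite[\S2.3]{FM}, the series $L^\pm$ being the two expansions of $L$.

\begin{ex}\label{Wpsi}
Let $\psi$ denote a weight $\mu$ together with functions
\begin{equation}\label{psi}
\psi_i(z)=q^{\mu_i}\prod_k\frac{1-z/a_{ik}}{1-z/b_{ik}},\qquad a_{ik},b_{ik}\in S,\qquad\prod_k\frac{a_{ik}}{b_{ik}}=q^{2\mu_i}.
\end{equation}
There is a simple module $W_\psi\in\cO_S$ with a highest vector of weight $\mu$ on which $L_{ii}(z)$ acts by $\psi_i(z)$.

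Indeed, on the Verma module of highest weight $\eta$ over $U_q(\mathfrak{gl}_n)$ take the evaluation operator $(L^+-zL^-/b)/(1-z/b)$. Its diagonal entries act on the highest vector by $q^{\eta_i}(1-z/a_i)/(1-z/b)$, where $a_i=bq^{2\eta_i}$. The eigenvalues of the squared braiding $(L^-)^{-1}L^+$ are among the $q^{2(\eta_j+1-j)}$. This holds for generic $q$ by the Casimir formula, hence for all $q$ by continuity. So the singular points are among $b$ and the $a_jq^{2-2j}$. Now bring the $\psi_i$ to a common denominator, and take the top simple subquotient of a tensor product of such modules.
\end{ex}

It is often convenient to use the \emph{principal gradation}. Put $t=\e(u/n)$, $\rho=(1,\dots,n)$ and $d(t)=\mathrm{diag}(t^{-a})$, and replace each $L$-operator and R-matrix by its conjugate under $d(t)\otimes1$. This preserves \eqref{RLL}. An operator so obtained from a function of $z$ satisfies
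\begin{equation}\label{sym}
L(\zeta t)=d(\zeta)L(t)d(\zeta)^{-1}\qquad(\zeta^n=1),
\end{equation}
and conversely. The triangularity conditions now say that $L$ is regular at $t=0,\infty$, where it is diagonal in $V$. For $W\in\cO_S$ we have $L(0)=q^{\Omega}$ and $L(\infty)=q^{-\Omega}$. Also $R(0)=q^{\Omega-1}=R(\infty)^{-1}$.

\begin{lem}\label{flat}
The objects of $\cT_S$ are given by $L=L^\flat\nabla$, $\nabla=\sum E_{ii}\otimes\nabla_i(\la)$. Here $L^\flat$ is an $M$-linear action of $\Ugl$ satisfying the conditions which define $\cO_S$, and the operators $w(\la)\mapsto\nabla_i(\la)w(\la-\ga\eps_i)$ are invertible and commute with each other and with $L^\flat$.
\end{lem}

\begin{proof}
Put $\nabla=q^{-\Omega}L|_{t=0}$. Letting the first spectral variable $t$ tend to $0$ in \eqref{RLL} gives
$\nabla^{13}(\la)L^{23}(\la-\ga h^{(1)})=L^{23}(\la)\nabla^{13}(\la-\ga h^{(2)})$.
Thus the difference operators $\nabla_i$ commute with all $L_{ab}$, and therefore with each other. The operators $L^\flat_{ab}=L_{ab}\nabla_b^{-1}$ are $M$-linear, and they satisfy the ordinary RLL relation because $R$ preserves weights. The converse follows by reversing these steps.
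\end{proof}

In the discrete case $\nabla$ can be trivialized along the orbit, so $\cT_S\simeq\cO_S$. In the meromorphic case the objects of $\cO_S$ span a full subcategory $\cO_S\otimes_\C M_V$, where $M_V\subset M$ is the field of $\ga\Z^n$-periodic functions. More generally, $\cT_S$ contains $W\otimes D$ for any $W\in\cO_S$ and any \emph{difference module} $D$. By this we mean a free $M$-module of finite rank with commuting invertible operators $\nabla_i$ as above.

\section{Highest Weights}

Let $W$ be an object of $\Rep(\Rell)$ or $\Rep(R)$. With $\alpha_{aa}=1$ and $\beta_{aa}=0$, relation \eqref{RLL} reads
\begin{multline}\label{star}
\alpha'_{ab}L_{ac}(u)L_{bd}(v)+\beta'_{ba}L_{bc}(u)L_{ad}(v)\\
=\alpha_{cd}L_{bd}(v)L_{ac}(u)+\beta_{cd}L_{bc}(v)L_{ad}(u).
\end{multline}
The coefficients are evaluated at $(u-v,\la)$, or at $(u-v,\la-\ga h)$ when primed. For $a\ne b$, the coefficient $\alpha_{ab}$ is the product of a fixed function $A(u-v)$ and an invertible function of $\la$.

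Spectral parameters in monomials will be taken generic, which by continuity does not change their span. If $a\neq b$, the first term of \eqref{star} has row indices $(a,b)$ and the other three have $(b,a)$. So the rows of a monomial can be put in any prescribed order, at the cost of passing to a linear combination. The case $a=b$ shows the same for the columns within a block of equal rows. Sorting first the rows and then the columns, we obtain:
\begin{itemize}
\item[($*$)] A monomial in which all but $k$ factors are $L_{ii}$ is a combination of monomials in which all but the first $2k$ factors are $L_{ii}$. The same holds with ``last'' in place of ``first''.
\end{itemize}

A \emph{family} is a graded $M$-submodule of $\bW$. It is \emph{stable} if all $L_{ab}(u)$ preserve it. In the discrete case a family is a collection of subspaces $N(\la)\subset W$, whose dimensions might vary with $\la$.

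\begin{lem}\label{top}
Let $N$ be a stable family and $\mu$ a maximal weight of $N$. On $N[\mu]$ we have $L_{ab}=0$ for $a>b$, and
\begin{equation}\label{comm}
L_{aa}(u)L_{bb}(v)=c_{ab}(\la,\mu)L_{bb}(v)L_{aa}(u),
\end{equation}
where $c_{ab}$ is invertible and depends only on the R-matrix. Moreover,
$$D_i(u)=L_{ii}(u+(i-1)\ga)\cdots L_{22}(u+\ga)L_{11}(u)$$
is regular and injective on $N[\mu]$ unless one of its arguments is a singular point.
\end{lem}

\begin{proof}
For $a>b$ the operator $L_{ab}$ raises the weight. Then \eqref{star} with $(c,d)=(a,b)$ gives \eqref{comm}, with $c_{ab}=\alpha_{ab}/\alpha'_{ab}$.

For the last claim we use exterior powers, as in \cite{FV97}. The kernel of the residue of $\Rell$ at $u=\ga$ consists of the symmetric tensors. For $R$ it is spanned by the $e_a\otimes e_a$ and the $e_a\otimes e_b+qe_b\otimes e_a$ with $a<b$. By \eqref{RLL}, the operator
\begin{multline}\label{fusion}
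L^{1W}(u+(i-1)\ga,\la)\,L^{2W}(u+(i-2)\ga,\la-\ga h^{(1)})\\
\cdots L^{iW}(u,\la-\ga h^{(1)}-\dots-\ga h^{(i-1)})
\end{multline}
on $V^{\otimes i}\otimes W$ preserves this kernel in each pair of adjacent factors. Away from singular points it therefore acts invertibly on the quotient $\bigwedge^iV\otimes W$, the exterior power being the quantum one for $R$. For $w\in N[\mu]$ it sends $e_i\wedge\dots\wedge e_1\otimes w$ to $e_i\wedge\dots\wedge e_1\otimes D_i(u)w$. Indeed, reading from the right, the row indices are forced to be $1,2,\dots,i$.
\end{proof}

\begin{lem}\label{invertible}
For generic $u$, the commuting operators $L_{ii}(u)$ are invertible on $\bW$.
\end{lem}

\begin{proof}
It suffices to treat the discrete case. Let $N$ consist of the vectors killed by all sufficiently long products of operators $L_{ii}(u_k)$. By ($*$) it is stable. Suppose that $0\ne w\in N[\mu]$, with $\mu$ maximal in $N$. By Lemma \ref{top}, $D_i(u_1)\cdots D_i(u_k)w\ne0$ for all $k$. But \eqref{comm} allows us to move the $k$ factors $L_{ii}$ to the right, so this vector vanishes for large $k$. Hence $N=0$.

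Fix $\la$ and a weight space. The generic rank of $L_{ii}(u_1)\cdots L_{ii}(u_k)$ on it is constant for large $k$. For such $k$ and generic parameters, this product has the same kernel as $L_{ii}(u_0)\cdots L_{ii}(u_k)$, and hence as $L_{ii}(u_0)\cdots L_{ii}(u_{k-1})$. So the kernel is independent of the parameters and lies in $N=0$. Thus $L_{ii}(u)$ is injective, and therefore bijective.
\end{proof}

It follows that morphisms have constant rank. So our categories are abelian, and subobjects are the stable families of constant rank. Fix a generic $u_0$ and put $X_i(u)=L_{ii}(u_0)^{-1}L_{ii}(u)$. For each $i$ this is a commuting family of $M$-linear operators.

\begin{lem}\label{generated}
Let $\mu$ be a maximal weight of $W$. Let $N\subset\bW[\mu]$ be a family of constant rank preserved by all $L_{ii}(u)$. Then the stable family $N'$ generated by $N$ is a subobject, and $N'[\mu]=N$.
\end{lem}

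\begin{proof}
A monomial of weight zero has the same multiset of rows and of columns. Sort it so that the last factor has the largest row. This factor either kills $N$ or is diagonal. Induction on the length gives $N'[\mu]=N$.

It remains to check that the rank is constant in the discrete case. Since $L_{ii}(u)$ is bijective on $N$, ($*$) gives $N'=\sum_uL_{ii}(u)N'$. Fix $\la$ and $\nu$, and put $N'_k=N'(\la+k\ga\eps_i)[\nu]$. Its dimension is nondecreasing in $k$, hence constant for $k\ll0$. For these $k$, the space $N'_k$ is preserved by $X_i(u)$. Whenever $N'_k$ is preserved by $X_i(u)$, we have $N'_{k+1}=\sum_uL_{ii}(u)N'_k=L_{ii}(u_0)N'_k$. This space has the same dimension and is again preserved.
\end{proof}

Two standard consequences follow.
\begin{itemize}
\item[(H1)] Given a finite set of weights, every object has a finite filtration whose quotients are simple or have none of these weights. We call it a \emph{local composition series}.
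\item[(H2)] Let $W$ be simple, and let $\mu$ be a maximal weight of both $W$ and $U$. If there is an isomorphism $\bW[\mu]\to\mathbf U[\mu]$ commuting with all $L_{ii}(u)$, then $W$ is a subquotient of $U$.
\end{itemize}
For (H1), note that a minimal nonzero $N$ in Lemma \ref{generated} generates an object with a simple quotient having weight $\mu$. Then use induction on the total dimension of the weight spaces at or above the given weights. For (H2), the graph of the isomorphism generates a subobject of $W\oplus U$ which embeds in $U$ and maps onto $W$.

Put $\Theta(z)=\prod_{k\ge0}(1-p^kz)(1-p^{k+1}/z)$. A nonzero meromorphic function on $\C^*$ with $f(pz)/f(z)$ constant has the form
$$f(z)=c\,z^m\prod_k\frac{\Theta(z/a_k)}{\Theta(z/b_k)},\qquad a_k,b_k\in S.$$
The integer $m$ is uniquely determined, and we call it the \emph{index} of $f$. Since $q^2S=S$, the function $A(u-v)=\theta(u-v)/\theta(u-v-\ga)$ of $u$ has index $0$ for every $v$. For $\psi$ as in \eqref{psi} we put $\hat\psi_i=\prod_k\Theta(z/a_{ik})/\Theta(z/b_{ik})$. Up to constants, these are all the functions of index $0$ with multiplier $q^{2\mu_i}$.

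\begin{lem}\label{scalar}
Let $W$ be a simple object of $\cE$ or $\cT_S$, with maximal weight $\mu$. Then $X_i(u)$ acts on $\bW[\mu]$ by a scalar function $f_i(u)$ independent of $\la$. Every simple object of $\cT_S$ has the form $W_\psi\otimes D$.
\end{lem}

\begin{proof}
By \eqref{comm}, the $X_i(u)$ commute with all $L_{jj}(v)$ on $\bW[\mu]$. By Lemma \ref{generated} it is enough to find one nonzero joint eigenspace with eigenvalues independent of $\la$. This is clear in the discrete case.

In the meromorphic case, Lemma \ref{top} shows that at very general $\la$ the eigenvalues have their zeros and poles at $\ga\Z$-translates of singular points. They are rational functions or theta quotients, and equal $1$ at $u_0$. So they belong to a fixed countable set of functions. By Baire's theorem, some tuple $(f_i)$ is a joint eigenvalue for a nonmeagre set of $\la$. This is a condition on the vanishing of minors, so $(f_i)$ is a joint eigenvalue over $M$.

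For $W\in\cT_S$ we conclude that $L_{ii}^\flat$ acts on $D=\bW[\mu]$ by a function $\psi_i$ of the form \eqref{psi}. By (H2), $W$ is a subquotient of $W_\psi\otimes D$. The highest weight module $W_\psi$ is absolutely simple, so all such subquotients have the form $W_\psi\otimes D'$.
\end{proof}

If $W\in\cE$, then $X_i(u+\tau)=q^{2h_i}X_i(u)$. We say that $W$ has index $m\in\Z^n$ if, for each $i$, all eigenvalues of $X_i(u)$ have index $m_i$. In the meromorphic case this is required at very general $\la$. These objects form a subcategory $\cE_m$, closed under subquotients and extensions in $\cE$. Clearly $\cE_m=\chi_m\odot\cE_0$, and there are no nonzero morphisms between different $\cE_m$.

\begin{prop}\label{blocks}
Every $W\in\cE$ is a direct sum of objects $W_m\in\cE_m$.
\end{prop}

\begin{proof}
Consider first the discrete case, and fix $i$. Decompose each weight space, at each $\la$, into generalized eigenspaces of the $X_i(u)$, and group these by index. The result does not depend on $u_0$. We claim that the corresponding projectors $P_k$ commute with all entries of $L$. This is clear for $L_{ii}$. For $b,d\ne i$ put
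$$y=L_{ii}^{-1}L_{id},\qquad x=L_{bi}L_{ii}^{-1},\qquad \bar L=L_{bd}-L_{bi}L_{ii}^{-1}L_{id},$$
all factors having the same argument. Special cases of \eqref{star} give
\begin{align}
L_{ii}(u)L_{id}(v)&=\alpha_{id}L_{id}(v)L_{ii}(u)+\beta_{id}L_{ii}(v)L_{id}(u),\label{r1}\\
x(v)L_{ii}(u)&=\alpha'_{ib}L_{ii}(u)x(v)+\beta'_{bi}L_{bi}(u),\label{r2}\\
\alpha'_{ib}L_{ii}(u)\bar L(v)&=\alpha_{id}\bar L(v)L_{ii}(u).\label{r3}
\end{align}
To obtain \eqref{r3}, multiply \eqref{r2} on the right by $L_{id}(v)$, apply \eqref{r1}, and subtract the result from \eqref{star} with $a=c=i$. Since $\alpha_{id}/\alpha'_{ib}$ is independent of $u$, the operator $\bar L(v)$ commutes with $X_i(u)$, and hence with $P_k$.

Suppose that $P_l\,y(v)P_k$ is nonzero on some weight space at some $\la$. By \eqref{QP} it is $1$-periodic in $v$, and its multiplier under $v\mapsto v+\tau$ lies in $\e(\la_{di})q^{2\Z}$. This is not a power of $p$, so the function has a pole $v_0$. Let $y_0$ be its leading coefficient there. Multiply \eqref{r1} by $P_lL_{ii}(v)^{-1}$ on the left and by $P_k$ on the right. For generic $u$ the last term is regular at $v_0$. Hence
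$$L_{ii}(u)y_0=A(u-v_0)\,y_0'L_{ii}(u),$$
with $y_0'$ independent of $u$. Taking $u_0$ generic, we get
$$X_i(u)\,y_0=\frac{A(u-v_0)}{A(u_0-v_0)}\,y_0\,X_i(u).$$
The scalar factor has index $0$, so $l=k$. The same argument applies to $x(v)$, using \eqref{r2}. Its multiplier lies in $\e((\la-\ga\mu)_{ib})q^{2\Z}$ for a weight $\mu$ of $W$.

This proves the claim. The projectors for different $i$ commute, since they commute with every $X_j(u)$. They give the required decomposition.

In the meromorphic case we must show that the projectors are meromorphic in $\la$. A simple object is generated by its top weight space, and this remains true on a very general orbit. So it has a single index, by Lemma \ref{scalar} and the discrete case. For general $W$, fix a weight space and a local composition series. For generic $u$, the characteristic polynomials of $X_i(u)$ on quotients with different $m_i$ are coprime at a very general $\la$, hence coprime over $M$. Therefore the projectors are polynomials in $X_i(u)$ over $M$.
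\end{proof}

\section{Exchange Representations}

From now on we use the principal gradation, and put $s=\e(\tau/n)$ and $\tilde\la=\la+\tau\rho/n$. We recall the dynamical twist of \cite{ABRR,JKOS}. We include their uniqueness argument, because we need the result for every $q$.

Let $Y_1,\dots,Y_r$ be graded spaces. Let $R_{ij}(t)$, $i\ne j$, be weight-preserving operators on $Y_i\otimes Y_j$, meromorphic on $\C$, with $R_{ij}(0)\in\C^*q^{\Omega}$. Assume that the $R_{ij}(t_i/t_j)$ satisfy the Yang--Baxter equation. All operators are understood to change the weight of each factor by elements of $Q$. A product of several $Y_i$ can be treated as a single space, with $R_{1,23}=R_{12}R_{13}$ and $R_{12,3}=R_{23}R_{13}$.

Our main example consists of copies of $V$ and one module $W\in\cO_S$, with
$$R_{V,V}=R,\qquad R_{V,W}(t)=L(t),\qquad R_{W,V}(t)=L^{21}(t^{-1})^{-1}.$$

For two factors put $T=T_{12}(\la)=\e(-(\tilde\la,h^{(1)}))\,q^{(h^{(1)},h^{(1)}+h^{(2)})}$. Define a power series $G=G_{12}(t,\la)$ by
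\begin{equation}\label{G}
T\,R_{12}(0)\,G(t)=G(st)\,R_{12}(st)\,T,\qquad G(0)=1.
\end{equation}
To find the coefficient of $t^k$ one inverts an operator whose eigenvalues are
$$1-s^k\,\e((\tilde\la-\ga\eta,\beta))\,q^{(\beta,\beta)},$$
where $\beta\in Q$ and $\eta$ is a weight of $Y_2$. These are nonzero under our genericity assumptions, and tend to $1$ as $k\to\infty$. Hence $G$ exists, is unique, and converges near $0$. By \eqref{G} it continues meromorphically to $\C$. It is holomorphic and invertible wherever all the $R_{12}(s^kt)$, $k\ge1$, are.

Locally in $\la$ only finitely many of the above eigenvalues can vanish. So $G$ is also meromorphic in $\la$, and in any parameters on which $R_{12}^{\pm1}$ depend holomorphically.

\begin{prop}\label{cocycle}
One has $G_{23}(\la)\,G_{1,23}(\la)=G_{12}(\la-\ga h^{(3)})\,G_{12,3}(\la)$.
\end{prop}

\begin{proof}
We may assume that $R_{ij}(0)=q^{\Omega_{ij}}$. Fix the total weight $\nu$ and put $K_i=\e(-(\tilde\la,h^{(i)}))q^{(h^{(i)},\nu)}$. The operator $a=K_1q^{\Omega_{12}+\Omega_{13}}$ depends only on $h^{(1)}$, and $b=K_1K_2q^{\Omega_{13}+\Omega_{23}}$ only on $h^{(3)}$. On power series in $x=t_1/t_2$ and $y=t_2/t_3$ define
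\begin{align*}
(\mathsf A\Phi)(x,y)&=a^{-1}\Phi(sx,y)R_{12}(sx)R_{13}(sxy)K_1,\\
(\mathsf B\Phi)(x,y)&=b^{-1}\Phi(x,sy)R_{23}(sy)R_{13}(sxy)K_1K_2.
\end{align*}
These operators commute by the Yang--Baxter equation. A series fixed by $\mathsf A$ is determined by its value at $x=0$, and one fixed by $\mathsf B$ by its value at $y=0$.

Let $\Phi$ and $\Psi$ be the left and right sides of the identity. By \eqref{G}, $\mathsf A\Phi=\Phi$ and $\mathsf B\Psi=\Psi$. Since $K_1K_2q^{\Omega_{13}}=aT_{23}(\la)$, the series $\mathsf B\Phi$ and $\Phi$ both equal $G_{23}$ at $x=0$. Both are fixed by $\mathsf A$, so $\mathsf B\Phi=\Phi$. Since $K_1q^{\Omega_{13}}=T_{12}(\la-\ga h^{(3)})$, the equation $\mathsf A\Phi=\Phi$ at $y=0$ gives $\Phi(x,0)=G_{12}(x,\la-\ga h^{(3)})=\Psi(x,0)$. Hence $\Phi=\Psi$.
\end{proof}

Thus, for each ordering $\sigma$ of the $r$ factors, all bracketings give the same product $G_\sigma$. Define the exchange matrix
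$$\cR_{12}(t,\la)=G_{12}(t,\la)\,R_{12}(t)\,H(t,\la),\qquad H(t,\la)=G_{21}(t^{-1},\la)^{-1}.$$
Let $\sigma=(\dots ij\dots)$ and $\sigma'=(\dots ji\dots)$, and let $h^>$ be the total weight of the factors to the right of this pair. Then
\begin{equation}\label{intertwine}
G_\sigma\,R_{ij}(t_i/t_j)\,G_{\sigma'}^{-1}=\cR_{ij}(t_i/t_j,\la-\ga h^>).
\end{equation}
To see this, bracket $i$ and $j$ first. The leftmost factor of $G_\sigma$ is then $G_{ij}(\la-\ga h^>)$. The operator $R_{ij}$ intertwines the remaining factors of $G_{\sigma'}$ and $G_\sigma$, by the Yang--Baxter equation and uniqueness in \eqref{G}. It follows from \eqref{intertwine} that the exchange matrices satisfy the dynamical Yang--Baxter equation, which has the form \eqref{RLL}.

On a weight space $T_{21}$ is proportional to $T^{-1}$. So \eqref{G} for $G_{21}$ becomes
\begin{equation}\label{H}
H(st)\,T\,R_{12}(\infty)=T\,R_{12}(t)\,H(t)
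\end{equation}
in our main example. Therefore
\begin{equation}\label{QP2}
\cR_{12}(st)=TR_{12}(0)\;\cR_{12}(t)\;(TR_{12}(\infty))^{-1}.
\end{equation}
By uniqueness, $G$ and $H$ satisfy \eqref{sym}. On $V\otimes W$ we have $T=d(s)Z(\la)^{-1}q^{\Omega+1}$. So in the original gradation \eqref{QP2} is exactly \eqref{QP} for $\cR_{V,W}$. For $\cR=\cR_{V,V}$ it gives the same quasi-periodicity as that of $\Rell$.

For an invertible diagonal matrix $\xi(u,\la)$, the gauge transformation
\begin{equation}\label{gauge}
L(u,\la)\mapsto\xi(u,\la-\ga h)^{-1}L(u,\la)\,\xi(u,\la)
\end{equation}
preserves morphisms and tensor products \cite{EV98,EM}. It replaces the R-matrix $\mathsf R(u-v,\la)$ in \eqref{RLL} by
$$\xi^{(1)}(u,\la-\ga h^{(2)})^{-1}\xi^{(2)}(v,\la)^{-1}\,\mathsf R\;\xi^{(1)}(u,\la)\,\xi^{(2)}(v,\la-\ga h^{(1)}).$$
The next lemma is the analogue of \cite[Theorem 3.2 and Lemma 3.3]{EM}.

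\begin{lem}\label{felder}
A gauge transformation independent of $u$ takes $\cR$ to $\Rell$.
\end{lem}

\begin{proof}
Use the original gradation. The matrix $\cR$ fixes $e_a\otimes e_a$, is unitary, and has at most simple poles in $u$, at $\ga+\Lambda$. By \eqref{ass}, $G_{V,V}$ is holomorphic and invertible at $t=1$, so $\cR=P$ at $u=0$. Functions with these poles and a given multiplier form a one-dimensional space. Hence $\cR$ has the same coefficients $\beta_{ab}$ as $\Rell$, and its other coefficients are $\varphi_{ab}(\la_{ab})\alpha_{ab}$. Unitarity of both matrices gives $\varphi_{ab}\varphi_{ba}=1$.

For $a<b$ choose a nonzero meromorphic solution of $g_{ab}(x)=\varphi_{ab}(x)g_{ab}(x-\ga)$. Such a solution always exists \cite{Pr}. In the discrete case one simply solves the recursion, since $\varphi_{ab}$ is finite and nonzero at generic points. Then $\xi_b=\prod_{a<b}g_{ab}(\la_{ab})$ has the required effect.
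\end{proof}

We use this transformation to identify $\Rep(\cR)$ with $\Rep(\Rell)$. For an object $(W,L^\flat\nabla)$ of $\cT_S$, let $G$ and $H^\flat$ be computed from $L^\flat(\cdot,\la)$, with $\la$ frozen. We define
\begin{equation}\label{F}
\cF(W,L)=(W,\cL),\qquad\cL=G\,L^\flat H^\flat\,\nabla=G\,L\,H,\qquad H=\nabla^{-1}H^\flat\nabla,
\end{equation}
and let $\cF$ be the identity on morphisms.

\begin{prop}
Formula \eqref{F} defines an exact functor $\cF:\cT_S\to\cE$.
\end{prop}

\begin{proof}
The construction commutes with morphisms, by uniqueness in \eqref{G}. In the discrete case we may therefore assume that $W\in\cO_S$, and the claim was proved above.

In the meromorphic case it remains to check that $G$ and $H$ are meromorphic. Fix a weight space of $V\otimes W$. By (H1) and Lemma \ref{scalar}, in suitable bases $L^\flat$ is block triangular on it, with diagonal blocks independent of $\la$. Rescaling the bases by powers of an entire function makes the other blocks holomorphic in $\la$. Now the remark preceding Proposition \ref{cocycle} applies.
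\end{proof}

\begin{lem}\label{hw}
On the highest weight line of $\cF(W_\psi)$, the operator $X_i(u)$ is a constant multiple of $\hat\psi_i(z)$. Every simple object of $\cE_0$ is a subquotient of some $\cF(W_\psi\otimes D)$ with the same top weight space.
\end{lem}

\begin{proof}
Let $Y=Y_i\otimes\dots\otimes Y_1$ be the product of $i$ copies of $V$, placed at the points which occur in \eqref{fusion}. The trigonometric operator \eqref{fusion} is $R_{Y,W}$. By \eqref{intertwine}, the elliptic one is
$$G_{i\dots1}(\la-\ga h)\;\cR_{Y,W}\;G_{i\dots1}(\la)^{-1}.$$
By \eqref{ass}, the twists for all orderings of these $i$ factors are holomorphic and invertible at the given points. Taking residues in \eqref{intertwine}, we see that $G_{i\dots1}$ identifies the trigonometric and the elliptic exterior powers.

The equations \eqref{G} and \eqref{H} for the pair $Y,W$ descend to $\bigwedge^iV\otimes W$. On its highest weight line they are scalar equations, with $R_{Y,W}=\prod_{j\le i}\psi_j(q^{2j-2}z)$. Solving them by infinite products, we find that the elliptic $D_i(u)$ is $\prod_{j\le i}\hat\psi_j(q^{2j-2}z)$ times a factor independent of $u$. This proves the first claim.

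Let $W\in\cE_0$ be simple, with maximal weight $\mu$. The functions $f_i$ of Lemma \ref{scalar} are multiples of the $\hat\psi_i$ for some $\psi$. Divide the matrix $\cL_{ii}(u,\la)$ on $W[\mu]$ by the corresponding scalar for $\cF(W_\psi)$. The quotient $\nabla_i(\la)$ is independent of $u$. Both objects satisfy \eqref{comm}, so the $\nabla_i$ define a difference module $D$. Now apply (H2).
\end{proof}

\section{Birkhoff Factorization}

\begin{thm}\label{main}
In both the discrete and the meromorphic case, $\cF$ is an equivalence of $\cT_S$ with $\cE_0$.
\end{thm}

This section is devoted to the proof. Until its last step we work in the discrete case.

Let $(W,\cL)\in\cE$. Take $r=2$ with factors $V,W$, or $r=3$ with factors $V,V,W$. Fix $\la$ and a total weight $\nu$. Let $\mathbb X_r$ be the toric variety with charts $U_\sigma=\C^{r-1}$, one for each ordering $\sigma$, whose coordinates are the ratios $t_{\sigma(k)}/t_{\sigma(k+1)}$. Thus $\mathbb X_2=\PP^1$, and $\mathbb X_3$ is the blow-up of $\PP^1\times\PP^1$ at $(0,0)$ and $(\infty,\infty)$. In both cases $H^1(\mathbb X_r,\cO)=0$.

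For $\sigma=(\dots ij\dots)$ and $\sigma'=(\dots ji\dots)$ with $i<j$, let $g_{\sigma\sigma'}=g_{\sigma'\sigma}^{-1}$ be $\cL^{ij}$ if $j=r$ and $\cR^{ij}$ otherwise, evaluated at $(t_i/t_j,\la-\ga h^>)$. For $r=3$, relation \eqref{RLL} says that the product around the hexagon of orderings is $1$. So these operators extend to a cocycle $g_{\sigma\sigma'}$ defined for all pairs of orderings. Each $g_{\sigma\sigma'}$ is a product over the pairs $\{i,j\}$ on which $\sigma$ and $\sigma'$ disagree.

Let $\tilde S=\{t:t^n\in S\}$. We say that the points of $s^k\tilde S$ have \emph{height} $k$. Choose a finite set $\Sigma\subset\tilde S$, stable under $n$-th roots of unity, such that the finitely many matrices $\cL$ involved are singular only on $s^\Z\Sigma$. Put $\Sigma_{ir}=\Sigma$ and $\Sigma_{ri}=\Sigma^{-1}$ for $i<r$. For $r=3$ put $\Sigma_{12}=\Sigma_{21}=\{t:t^n=q^{\pm2}\}$.

Given an ordering $\pi$, let $U^\pi_\sigma\subset U_\sigma$ be the open set defined by the following conditions, for all $i$ preceding $j$ in $\sigma$:
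$$s^kt_i/t_j\notin\Sigma_{ij}\quad\text{for all }k\ge1,\text{ and also for }k=0\text{ if $j$ precedes $i$ in $\pi$}.$$
These sets cover $\mathbb X_r$. Indeed, at a given point order the indices so that all ratios $t_i/t_j$, for $i$ before $j$, are finite. In each group of indices whose mutual ratios lie in $\C^*$, choose representatives $t_i\in\C^*$, with $t_r=1$ if $r$ is in the group. Order the group by decreasing height, breaking ties by $\pi$. The conditions then hold, because $s^kt_i/t_j\in\Sigma_{ij}$ forces $k$ to be the height of $t_j$ minus the height of $t_i$.

On $U^\pi_\sigma\cap U^\pi_{\sigma'}$, each pair on which $\sigma$ and $\sigma'$ disagree has $t_i/t_j\in\C^*\setminus s^\Z\Sigma_{ij}$. So $g_{\sigma\sigma'}$ is holomorphic and invertible there, and the cocycle defines a holomorphic vector bundle $E^\pi(W)$ on $\mathbb X_r$. Enlarging $\Sigma$ only refines the cover. Thus $E^\pi$ is an exact functor.

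A trivialization of $E^\pi(W)$ is a collection of invertible holomorphic matrices $\Gamma^\pi_\sigma$ on $U^\pi_\sigma$ with $\Gamma^\pi_\sigma=g_{\sigma\sigma'}\Gamma^\pi_{\sigma'}$. If one exists, there is a unique \emph{normalized} one, for which $\Gamma^\pi_\pi=1$ at the origin of $U_\pi$. We call $W$ \emph{factorizable} if all the bundles $E^\pi(W)$, for all $r$, $\nu$ and $\la$, are trivial.

\begin{lem}\label{forward}
Every $\cF(W,L)$ is factorizable. For $r=2$ its normalized trivializations have $\Gamma^{12}_{12}=G$ and $\Gamma^{21}_{21}=H^{-1}$.
\end{lem}

\begin{proof}
We may assume that $W\in\cO_S$. Let $R_{\sigma\sigma'}$ be the cocycle formed from $R$ and $L$ in the same way as $g_{\sigma\sigma'}$. For large $\Sigma$, the matrix $\Gamma^\pi_\sigma=G_\sigma R_{\sigma\pi}$ is holomorphic and invertible on $U_\sigma^\pi$. By \eqref{intertwine}, these matrices form a normalized trivialization.
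\end{proof}

\begin{lem}\label{inverse}
The functor $\cF$ is fully faithful, and every factorizable object lies in its image.
\end{lem}

\begin{proof}
For a factorizable $(W,\cL)$ put $G=\Gamma^{12}_{12}$, $H=(\Gamma^{21}_{21})^{-1}$ and $L=G^{-1}\cL H^{-1}$. For an object $\cF(W,L)$ this returns the original $L$, by Lemma \ref{forward}.

A morphism $f$ between factorizable objects induces maps of trivial bundles on $\PP^1$, and such maps are constant. Evaluating at $0$ and at $\infty$ gives
$$G_U^{-1}f(\la)G_W=f(\la),\qquad H_Uf(\la-\ga h^{(1)})H_W^{-1}=f(\la-\ga h^{(1)}).$$
So $f$ intertwines $L_W$ and $L_U$. This proves full faithfulness.

Next we show that $L$ satisfies \eqref{RLL} with the matrix $R$. The operators $C_{\pi\pi'}=(\Gamma_\sigma^\pi)^{-1}\Gamma^{\pi'}_\sigma$ do not depend on $\sigma$, and they form a cocycle. Let $\pi=(\dots ij\dots)$ and $\pi'=(\dots ji\dots)$ with $i<j$. The two covers agree away from $t_i/t_j\in\Sigma_{ij}$, so $C_{\pi\pi'}$ is holomorphic and invertible there. For $r=2$ this says that $L=C_{12,21}$ is holomorphic and invertible on $\PP^1\setminus\Sigma$. It is meromorphic near $\Sigma$, hence rational.

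For $r=3$, the map $t_i/t_j:\mathbb X_3\to\PP^1$ has compact connected fibres. So $C_{\pi\pi'}$ is a function of $t_i/t_j$ alone. We compute it on the boundary line joining the origins of $U_\pi$ and $U_{\pi'}$. On this line the two bundles are given by the two-factor construction, applied to $\cL^{ij}$ or $\cR^{ij}$ at $\la-\ga h^>$. By uniqueness of normalized trivializations,
$$C_{\pi\pi'}=L^{i3}(t_i/t_3,\la-\ga h^>)\ \text{ if }j=3,\qquad C_{\pi\pi'}=R^{12}(t_1/t_2)\ \text{ if }j=2.$$
The cocycle condition for $C$ around the hexagon is now exactly \eqref{RLL}.

By uniqueness, $G$, $H$ and $L$ satisfy \eqref{sym}, so $L(0)$ and $L(\infty)$ are diagonal in $V$. Put $a=Tq^\Omega$ and $b=Tq^{-\Omega}$. Then \eqref{QP} reads
$$\big(G(st)L(st)\big)\,H(st)=\big(aG(t)\big)\big(L(t)H(t)b^{-1}\big).$$
Note that $GL=\Gamma^{21}_{12}$ and $LH=(\Gamma^{12}_{21})^{-1}$. Hence on both sides the first factor is holomorphic and invertible on $U^{12}_{12}$, and the second on $U^{12}_{21}$. By Liouville's theorem there is a constant matrix $K$ with
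$$aG(t)=G(st)L(st)K,\qquad H(st)\,b=KL(t)H(t).$$
Evaluating at $0$ and $\infty$ gives $L(0)=q^{2\Omega}L(\infty)$, so $(W,L)\in\cT_S$. It also gives $K=\nabla^{-1}T$, in the notation of Lemma \ref{flat}. The two equations are therefore \eqref{G} and \eqref{H} for $L^\flat$, with solutions $G$ and $\nabla H\nabla^{-1}$. Thus $(W,\cL)=\cF(W,L)$.
\end{proof}

In particular $\cF(W_\psi)$ has only scalar endomorphisms. By Proposition \ref{blocks} and Lemma \ref{hw}, it lies in $\cE_0$. Local composition series then show that $\cF(\cT_S)\subset\cE_0$.

\begin{lem}\label{sub}
Every subobject of $\cF(W,L)$ is a subobject of $(W,L)$.
\end{lem}

\begin{proof}
Take $r=2$, and fix $\nu$ and $\la$. We first show that $\deg E^{12}(U)=0$ for all $U\in\cE_0$. The degree is additive, so by (H1) we may assume that $U$ is simple, with highest weight $\mu$. We use induction on the number of weights $\mu'\le\mu$ which lie at or above some $\nu-\eps_j$. If there are none, the bundle is zero. Otherwise, by Lemma \ref{hw}, $U$ occurs once in a local composition series of some $\cF(W_\psi)$, and the other simple quotients have smaller highest weights. They lie in $\cE_0$, so they have degree $0$ by induction. Since $\cF(W_\psi)$ has degree $0$, so does $U$.

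Now let $N\subset\cF(W)$, where we may assume that $W\in\cO_S$. Then $E^{12}(N)$ is a subbundle of degree $0$ in a trivial bundle on $\PP^1$. Its classifying map to the Grassmannian has degree $0$, so it is constant. In the normalized trivialization, the fibres at $0$ and $\infty$ are the weight $\nu$ parts of
$$V\otimes N(\la)\qquad\text{and}\qquad\bigoplus_je_j\otimes N(\la-\ga\eps_j).$$
These agree for all $\nu$ and $\la$, so $N$ is independent of $\la$. The fibre at $t$ is $G(t)^{-1}(V\otimes N)$, so $G(t)$ preserves $V\otimes N$. By \eqref{G}, so does $L(t)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
In the discrete case, Lemmas \ref{hw} and \ref{sub} show that every simple object of $\cE_0$ lies in the image of $\cF$. By (H1) and Lemma \ref{forward}, for any $W\in\cE_0$ each bundle $E^\pi(W)$ is an iterated extension of trivial bundles. It is trivial because $H^1(\mathbb X_r,\cO)=0$. Lemma \ref{inverse} completes the proof in this case.

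Consider the meromorphic case. Full faithfulness, the inclusion $\cF(\cT_S)\subset\cE_0$ and Lemma \ref{sub} follow by restriction to very general orbits. So again every simple object of $\cE_0$ lies in the image. For any $W\in\cE_0$, the discrete case provides $G$, $H$ and $L$ at very general $\la$. We must show that they are meromorphic.

Fix $\nu$, and choose bases adapted to a local composition series. Then $\cL$ is block triangular, and the normalized trivializations of its diagonal blocks are meromorphic. By induction on the number of blocks, it suffices to treat a transition matrix $\left(\begin{smallmatrix}1&\kappa\\0&1\end{smallmatrix}\right)$. Here $\kappa(t,\la)$ is meromorphic. Since the singularities are fixed, its poles lie on $s^\Z\Sigma\times\fa^*$ and on divisors independent of $t$. Multiplication by an entire function of $\la$ removes the latter.

Take a Cauchy integral along a fixed contour separating the complements of $U^\pi_{12}$ and $U^\pi_{21}$ in $\PP^1$. This writes $\kappa$ as the sum of two functions, holomorphic in $t$ on these two sets and meromorphic in $(t,\la)$. So the normalized trivializations are meromorphic. Therefore $L$ is meromorphic on $\PP^1\times\fa^*$, with singular points in $\Sigma$. Thus $(W,L)\in\cT_S$ and $\cF(W,L)=(W,\cL)$.
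\end{proof}

Together with Proposition \ref{blocks}, this proves part (1) of the theorem stated in the introduction.

\section{The Tensor Structure}

In this section $|q|\ne1$, and all modules are finite dimensional. We use the following facts from \cite[\S\S2.2, 2.6]{FM}. The algebra $\Ugl$ is generated by the Hopf subalgebra $\Usl$, the elements $q^{\pm h_i}$, and the coefficients of two central group-like series. Hence the universal R-matrix of $\Usl$ intertwines the two coproducts of the whole of $\Ugl$.

For $W,U\in\cO_S$, let $\mathbf R_{W,U}(t)$ be the inverse of the universal R-matrix, evaluated on $W(t)\otimes U$ in the principal gradation. We take its Cartan factor to be $q^\Omega$. It is natural in $W$ and $U$, and satisfies the two product formulas of Section 3. The intertwining property reads
\begin{multline*}
L_W^{12}(t_1/t_2)L_U^{13}(t_1/t_3)\mathbf R^{23}_{W,U}(t_2/t_3)\\
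=\mathbf R^{23}_{W,U}(t_2/t_3)L_U^{13}(t_1/t_3)L_W^{12}(t_1/t_2).
\end{multline*}
By a theorem of Kazhdan and Soibelman (\cite{KS}; see also \cite[Theorem 2.1]{EM}), the series $\mathbf R_{W,U}(t)$ converges near $0$ and extends meromorphically to $\C$. So Proposition \ref{cocycle} and \eqref{intertwine} apply, with $R_{W,U}=\mathbf R_{W,U}$.

\begin{thm}\label{tensor}
The functor $\cF$ is a tensor equivalence between the finite dimensional parts of $\cT_S$ and $\cE_0$, both equipped with the product $\odot$.
\end{thm}

\begin{proof}
First let $W,U\in\cO_S$. By Lemma \ref{poles}, $\mathbf R_{W,U}$ is holomorphic and invertible at $t=s^k$ for all $k\ge1$. So $G_{W,U}(1,\la)$ is defined and invertible. Apply \eqref{intertwine} twice to the factors $V,W,U$, with $t_2=t_3$. This gives
$$G_{123}\,L_W^{12}L_U^{13}\,G_{231}^{-1}=\cL_W^{12}(\la-\ga h^{(3)})\,\cL_U^{13}(\la).$$
By Proposition \ref{cocycle}, the left side equals
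$$G_{W,U}(1,\la)\;\cL_{W\otimes U}(\la)\;G_{W,U}(1,\la-\ga h^{(1)})^{-1}.$$
Thus $G_{W,U}(1,\la)$ is a natural isomorphism $\cF(W\otimes U)\to\cF(W)\odot\cF(U)$. It is the identity if either factor is trivial. Proposition \ref{cocycle} for three modules is the associativity axiom.

Now let $W,U\in\cT_S$. We may assume that the weights of $U$ lie in one coset $\eta+Q$. Trivialize $\nabla$ for $U$ on the orbit of a very general $\la$, and for $W$ on the orbit of $\la-\ga\eta$. This identifies $W\odot U$ with a tensor product in $\cO_S$. We transport the isomorphism just constructed. By naturality, the result does not depend on the trivializations and satisfies the same axioms.

It remains to see that it is meromorphic in $\la$. Let $B_W$ be the $\C$-algebra of $M$-valued matrices generated by the weight projectors and the coefficients of $L_W^\flat$. It has finitely many generators. By Lemma \ref{scalar}, they are block triangular with constant diagonal blocks in a suitable basis. Hence $B_W$ is finite dimensional, and it acts faithfully on a finite sum $W'$ of specializations of $W$. Define $B_U$ and $U'$ similarly. The recursion \eqref{G} shows that $G_{W',U'}(1,\la)$ lies in $B_W\otimes B_U\otimes M$. Our isomorphism is the image of this element under specialization at $\la-\ga\eta$ and $\la$, conjugated by the parallel transport in $W$ from $\la-\ga\eta$ to $\la-\ga h^{(2)}$. So it is meromorphic. The theorem now follows from Theorem \ref{main}.
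\end{proof}

\section{Arbitrary Representations and the Functor of Etingof and Moura}

We first show that our assumptions on $\ga$ are no restriction. This completes the proof of part (2).

\begin{prop}\label{modular}
The tensor category $\Rep(\Rell)$ does not depend on the choice of an oriented basis of $\Lambda$. For any $\ga\notin\Lambda$, the basis can be chosen so that \eqref{ass} holds, and so that $|q|\ne1$ if $\ga$ has infinite order.
\end{prop}

\begin{proof}
Passing to a basis $\omega,\omega'$ divides $u$, $\la$ and $\ga$ by $\omega$, and multiplies $\theta(u)$ by a factor $Ce^{cu^2}$. So $\alpha_{ab}$ is multiplied by $e^{2c\ga(\la_{ab}+u)}$ and $\beta_{ab}$ by $e^{2cu(\ga-\la_{ab})}$. Up to the scalar $e^{2c\ga u}$, this is the composite of two gauge transformations \eqref{gauge}. One has $\xi_a=e^{-2cu\la_a}$. The other multiplies $\alpha_{ab}$ by $e^{2c\ga\la_{ab}}$, and is constructed as in Lemma \ref{felder}.

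If $\ga$ has finite order, take $\omega$ to be a primitive vector of $\Lambda$ proportional to $\ga$. Then $q$ is a root of unity and \eqref{ass} holds. Otherwise \eqref{ass} holds for every basis, and $\ga/\omega\notin\mathbb R$ for $\omega=1$ or $\omega=\tau$.
\end{proof}

The next result removes the quasi-periodicity assumption. With Proposition \ref{blocks} and Theorem \ref{main}, it gives part (3).

\begin{prop}\label{central}
In the discrete case, let $(W,L)$ be any object of $\Rep(\Rell)$. There is a generically invertible meromorphic function $c(u)$, with values in the centre of $\mathrm{End}(W,L)$, such that $(W,c^{-1}L)\in\cE$.
\end{prop}

\begin{proof}
Let $\Lambda$ act on $L$-operators so that $1$ sends $L$ to $L(u+1,\la)$, and $\tau$ sends it to $Z(\la-\ga h)L(u+\tau,\la)Z(\la)^{-1}$. Let $L'$ be the image of $L$ under $\omega\in\Lambda$. By the quasi-periodicity of $\Rell$, relation \eqref{RLL} remains true with $L^{13}$ replaced by $L'^{13}$. At $u=v$, where $\Rell=P$, this gives
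$$(L^{-1}L')^{13}(u,\la)=(L'L^{-1})^{23}(u,\la-\ga h^{(1)}).$$
The left side acts trivially on the second factor. Hence $L'=c_\omega(u,\la)L$, where $c_\omega$ acts on $W$ alone. Substituting this back and comparing with \eqref{RLL}, we find that $c_\omega(u)$ is an endomorphism of $(W,L)$. It is central, since every endomorphism of $L$ is also one of $L'$. The $c_\omega$ form a $1$-cocycle of $\Lambda$.

By Lemma \ref{invertible}, an endomorphism is determined by its value at one $\la$. So the centre is an inverse limit of finite dimensional commutative algebras $C_k$, namely its images on increasing finite sums of weight spaces. On a compact Riemann surface, the additive and multiplicative sheaves of meromorphic functions have trivial $H^1$. Applying this to $\C/\Lambda$, and taking logarithms of unipotent parts, we can write $c_\omega(u)=c(u+\omega)c(u)^{-1}$ in each $C_k$. Two solutions differ by an elliptic unit, and such units lift from $C_k$ to $C_{k+1}$. So the solutions can be chosen compatibly. Then $c^{-1}L$ satisfies \eqref{RLL} and \eqref{QP}.
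\end{proof}

The following examples show that the form of the main theorem is forced.

\begin{ex}
The set $S$ is needed. The exchange matrix $\cL$ makes sense for any module with rational $L$-operator. Replacing $L(z)$ by $L(pz)$ replaces $\cL(u)$ by $\cL(u+\tau)$. By \eqref{QP}, the function $f(\la)=\e\big((\la,h)-\ga(h,h)/2\big)$ is an isomorphism between these two representations. But the vector representations $V(a)$ and $V(pa)$ are not isomorphic.
\end{ex}

\begin{ex}
Extension of scalars to $M_V$ is not enough. Take the rank one difference module with $\nabla_2=1-\e(\la_1/\ga)$ and $\nabla_i=1$ for $i\ne2$. It is not trivial, because $f(\la)/f(\la-\ga\eps_2)$ has order $0$ along $\la_1=0$ for every nonzero $f\in M$. So its image in $\cE_0$ does not come from $\cO_S\otimes M_V$.
\end{ex}

\begin{ex}
Singularities can move. The operator $\Rell(u-\e(\la_1/\ga),\la)$ satisfies \eqref{RLL}, since $\e(\la_1/\ga)\in M_V$. At $u=\e(\la_1/\ga)+\ga$ it has a pole whose residue is not invertible, so no scalar factor makes it regular and invertible there. Hence the statement of part (3) cannot hold globally in $\la$.
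\end{ex}

Finally, we return to $\Usl$. The functor of \cite{EM} is the exchange construction in which $L(t)$ and $L^{21}(t^{-1})^{-1}$ are replaced by the universal matrices $\mathbf R_{V,W}$ and $\mathbf R_{W,V}$. Up to conventions, their fusion matrix is $G^{-1}$, and \eqref{G} is the quantized Knizhnik--Zamolodchikov equation. We preferred the rational normalization because it gives quasi-periodic operators. With their normalization, our argument yields their theorem at a fixed level.

Let $\mathcal C_S$ be the category of finite dimensional type 1 $\Usl$-modules whose composition factors occur in tensor products of the $V(a)$, $a\in S$. We regard their weights as traceless elements of $\fa^*$.

\begin{prop}
Assume \eqref{ass} and $|q|\ne1$. The exchange construction with universal R-matrices is an exact, fully faithful tensor functor $\mathcal C_S\otimes M_V\to\Rep(\Rell)$.
\end{prop}

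\begin{proof}
The matrix $\mathbf R_{V,V}$ is a scalar multiple of $R$, so its exchange matrix is a scalar multiple of $\cR$. We therefore get an exact tensor functor as in Theorem \ref{tensor}. A morphism $f$ between the images of $W$ and $U$ satisfies
$$(G\mathbf R)_U^{-1}\,f(\la)\,(G\mathbf R)_W=H_U\,f(\la-\ga h^{(1)})\,H_W^{-1}.$$
By Lemma \ref{poles}, the left side is holomorphic at $0$ and at points of positive height. The right side is holomorphic at $\infty$ and at points of nonpositive height. So both are constant. Hence $f$ is periodic and intertwines both $G\mathbf R$ and $H$. By \eqref{G}, it intertwines $\mathbf R_{V,W}$ with $\mathbf R_{V,U}$, and $\mathbf R_{W,V}$ with $\mathbf R_{U,V}$. The coefficients of $t$ in these series show that $f$ commutes with all Chevalley generators.
\end{proof}

\appendix
\section{Appendix: Singularities of the R-matrix}

Let $|q|\ne1$, and let $z=t^n$. For a $q^2$-stable set $I\subset\C^*$, say that a finite dimensional graded $\Usl$-module is \emph{supported on $I$} if its composition factors occur, up to tensoring with one-dimensional modules, in tensor products of the $V(a)$, $a\in I$. This property passes to duals, since $V(a)^*$ occurs in a product of $n-1$ modules $V(aq^{2k})$.

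Finite dimensional objects of $\cO_S$ are supported on $S$. Indeed, for a simple one we have $\psi_i/\psi_{i+1}=\mathrm{const}\cdot P_i(q^{-2}z)/P_i(z)$, where the $P_i$ are its Drinfeld polynomials. The extreme roots of $P_i$ in each $q^{2\Z}$-orbit give zeros or poles of this ratio, so all roots lie in $S$. The module is a subquotient of the corresponding product of fundamental modules \cite[\S12.2]{CP}, and these are exterior powers as in Lemma \ref{top}.

The following lemma refines the use of crossing symmetry in the appendix of \cite{EM}. The modules need not be semisimple.

\begin{lem}\label{poles}
Let $W$ and $U$ be supported on $I$ and $J$. Then $\mathbf R_{W,U}$ is holomorphic and invertible on the set $\mathcal Y=\{z\in\C^*:zI\cap J=\emptyset\}$.
\end{lem}

\begin{proof}
The matrix $\mathbf R_{V(a),V(b)}$ is $R(za/b)$ times a scalar function whose zeros and poles have $za/b\in q^{2\Z}$ \cite{FR,EFK}. If one of the modules is one-dimensional, $\mathbf R$ is constant. The product formulas and naturality now give the claim for simple $W$ and $U$. In general $\mathbf R_{W,U}$ is block triangular with respect to composition series. So its determinant is holomorphic and nonzero on $\mathcal Y$.

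It follows that $\mathbf R_{W,U}$ is holomorphic at $z\in\mathcal Y$ if and only if its inverse is. For the appropriate dual, $\mathbf R_{W^*,U}=(\mathbf R_{W,U}^{-1})^{t_1}$, where $t_1$ is transposition in the first factor. Also $W^{**}\cong W(q^{\pm2n})$. Applying the equivalence twice, we see that $\mathbf R_{W,U}$ is holomorphic at $z\in\mathcal Y$ if and only if it is holomorphic at $q^{\pm2n}z$. Since $|q|\ne1$ and $\mathbf R_{W,U}$ is holomorphic near $0$, it is holomorphic on all of $\mathcal Y$.
\end{proof}

\end{document}
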